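\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\head}[1]{\bigskip\noindent{\it #1}\par\smallskip}

\title{Decomposition of activities for polymatroid and delta-matroid bases,\\ beta invariants of minors, and log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gioan and Las Vergnas decomposed each basis of an ordered matroid into uniactive bases of minors, and deduced a formula for the Tutte polynomial in terms of beta invariants. We extend both results to all lattice generalized permutohedra of type $B$, which include all polymatroids and all delta-matroids. A basis has one canonical decomposition for each signing of the ground set. The known decomposition is that of one particular signing in a matroid.

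We also prove that the resulting enumerations are log-concave. In particular, the interior polynomial of every polymatroid is log-concave, and the two transforms of the $U$-polynomial considered by Eur, Fink, Larson and Spink are denormalized Lorentzian for every delta-matroid. This proves their conjecture that no enveloping matroid is needed.
\end{abstract}

\section{Introduction}

This paper is about the structure and the enumeration of bases according to their activities. For a matroid $M$ on a linearly ordered set, Gioan and Las Vergnas \cite[Theorems 4.22 and 4.25]{GLV} showed that each basis splits, along a unique chain of subsets, into bases of minors having a single active element. Counting bases accordingly, they wrote the Tutte polynomial as a sum of products of beta invariants of minors \cite[Theorem 3.5]{GLV}.

We extend this in two directions. The matroid is replaced with the set $P$ of lattice points of any lattice polytope whose edges are parallel to roots of type $B$. We call $P$ a $B$-polymatroid. Moreover, the direction in which each element is tested for activity is no longer dictated by the basis, but is chosen freely. Every basis, with every such choice of signs, decomposes in a unique way into bases of minors (Theorems \ref{thm:unique} and \ref{thm:dec}). The decomposition is computed in one pass over the ground set.

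\bigskip
Enumeratively, we get an expression of the four-variable activity polynomial $A_P$ as a sum over filtrations (Theorem \ref{thm:formula}):
$$A_P(x,y,z,w)=\sum_f x^{\iota(f)}y^{\varepsilon(f)}\ \beta_0(P^f_0)\prod_{j\ge1}\beta(P^f_j).$$
The decomposition and the formula relate to earlier work as follows.
\begin{itemize}
\item[-] For a matroid, keeping one signing per basis gives the theorems of \cite{GLV} (Corollary \ref{cor:GLV}). Ashraf and Backman \cite{AB} used their formula to compute the degrees of the Chern--Schwartz--MacPherson cycles of \cite{LRS}.
\item[-] For a matroid, keeping all signings gives a bijective expansion of the four-variable polynomial of Berget, Eur, Spink and Tseng \cite{BEST}. These authors ask how their results extend to polymatroids and Coxeter matroids.
\item[-] For a polymatroid, we get an expansion of the Tutte polynomial of Bernardi, K\'alm\'an and Postnikov \cite{BKP}, and of K\'alm\'an's interior polynomial \cite{Ka} (Corollary \ref{cor:poly}).
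\item[-] For a delta-matroid, we get an expansion of the interlace polynomial. See \cite{MMN} for earlier work on activities in this setting.
\end{itemize}

For matroids, these enumerations are log-concave \cite{ADH,BEST}. We prove that they are log-concave for every $B$-polymatroid (Theorem \ref{thm:lc}). For delta-matroids, Eur, Fink, Larson and Spink \cite[Theorem B]{EFLS} proved the log-concavity of two transforms of the $U$-polynomial, assuming the existence of an enveloping matroid. Some delta-matroids have none, and they conjectured that the assumption can be removed \cite[Conjecture 1.5]{EFLS}. We prove this conjecture for both transforms.

We also obtain the log-concavity of the interior polynomial of every polymatroid, hence of the $h^*$-polynomial of the root polytope of every connected bipartite graph. Thawinrak \cite{Th} proved a stronger inequality for a subfamily of these graphs. The polymatroid case should also be accessible from \cite{BEST} or \cite{LP} by lifting to a matroid, although we have not seen it stated. That route is not available for general delta-matroids.

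The proof of log-concavity uses piecewise polynomial functions modelled on the tautological classes of \cite{BEST,EFLS}, but no Hodge theory of matroids. It removes one element at a time, by two operations. One is a form of tropical modification. The other is the Bochner argument of Shenfeld and van Handel \cite{SvH}, which Br\"and\'en and Leake \cite{BL} developed for Lorentzian polynomials. We do not treat exceptional root systems, and we do not reach the ultra log-concavity conjectured in \cite{La}.

\section{Preliminaries}

\head{Generalities.}
Throughout, $E$ is a set with $n$ elements, $\one_e$ is a unit vector of $\R^E$, and $\tau^+=\max(\tau,0)$. The \emph{roots} are the vectors $\pm\one_i$ and $\pm\one_i\pm\one_j$ with $i\ne j$. The hyperplanes orthogonal to the roots cut $\R^E$ into closed \emph{chambers}. A continuous function is \emph{PL} if it is linear on each chamber. It is \emph{elementary} if on each chamber it equals $0$ or some $\pm t_i$. When $e\in E$ is fixed, we write $t=(t',\tau)$ with $\tau=t_e$.

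A \emph{$B$-polymatroid} is the set $P$ of lattice points of a nonempty lattice polytope whose edges are parallel to roots. The condition on edges means that the support function $h_P(t)=\max_{a\in P}\langle t,a\rangle$ is PL. The points of $P$ are its \emph{bases}. We say that $P$ has \emph{type $A$} if no edge is parallel to any $\one_i+\one_j$. \emph{Polymatroids}, in the sense of \cite{BKP}, are the $P$ of type $A$ with constant coordinate sum. \emph{Delta-matroids} are the $P$ contained in $\{0,1\}^E$. Matroids are those that are both.

The face $P^t$ is the set of bases maximizing $\langle t,\cdot\rangle$. We write $\pr_eP$ for the $B$-polymatroid obtained from the polytope by forgetting the coordinate $e$. Faces and projections preserve type $A$.

Fix $e$, and let $k_-$ and $k_+$ be the extreme values of $a_e$ on $P$. The \emph{slices} of $P$ are the sets $P[k]=\{a':(a',k)\in P\}$ for $k_-\le k\le k_+$.

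\begin{lemma}\label{lem:slice}
Each slice is a $B$-polymatroid. The functions $d_k=h_{P[k-1]}-h_{P[k]}$, for $k_-<k\le k_+$, are elementary and nondecreasing in $k$. If $P$ has type $A$, so have the slices, and $d_k$ equals $0$ or some $t_i$ on each chamber. With $d_{k_-}=-\infty$ and $d_{k_++1}=+\infty$,
$$(a',k)\in P^{(t',\tau)}\iff a'\in P[k]^{t'}\ \text{ and }\ d_k(t')\le\tau\le d_{k+1}(t').$$
\end{lemma}

\begin{proof}
Take $t'$ in the interior of a chamber and let $\tau$ increase. The line crosses the hyperplanes one at a time. So the maximizing face follows a path of edges from level $k_-$ to level $k_+$, with directions $\one_e$ or $\one_e\pm\one_i$. The path depends only on the chamber of $t'$. In type $A$, the directions are $\one_e$ or $\one_e-\one_i$, and the path depends only on the relative order of $0$ and the $t_i$.

The path meets each integer level in a lattice point, which maximizes $t'$ on the section of the polytope at this level. Thus the sections are lattice polytopes with PL support functions, and $d_k$ has the stated form. By convexity of the polytope, $h_{P[k]}(t')$ is concave in $k$. This gives the other assertions.
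\end{proof}

\head{Activities of signed bases.}
Let $E$ be linearly ordered. A \emph{signed basis} is a pair $(a,\sigma)$ with $a\in P$ and $\sigma\in\{-1,1\}^E$. An element $e$ is \emph{passive} if some $b\in P$ agrees with $a$ on all elements greater than $e$ and satisfies $\sigma_eb_e>\sigma_ea_e$. Otherwise $e$ is \emph{active}. A signed basis is \emph{inactive} if it has no active element, and \emph{uniactive} if $\min E$ is its only active element. Put $R_e=\{0\}\cup\{\pm\one_i:i<e\}$.

\begin{lemma}\label{lem:local}
The element $e$ is passive if and only if $a+\sigma_e\one_e+r\in P$ for some $r\in R_e$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, $P$ is a jump system \cite{BC}: if $a,b\in P$ and $s$ is a unit step from $a$ towards $b$, then $a+s\in P$, or $a+s+s'\in P$ for a unit step $s'$ from $a+s$ towards $b$. Apply this with $s=\sigma_e\one_e$ and $b$ as in the definition. Either $s'\in R_e$, or $s'=s$ and then $a+s\in P$ by convexity.
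\end{proof}

An active element has weight $x$ if its sign is $-1$, and $y$ if its sign is $+1$. A passive element has weight $z$ if its sign is $-1$, and $w$ if its sign is $+1$. The \emph{activity polynomial} $A_P(x,y,z,w)$ is the sum, over all signed bases, of the product of the weights. Slicing along $e=\max E$ gives
\begin{equation}\label{eq:rec}
A_P=xA_{P[k_-]}+yA_{P[k_+]}+\sum_{k_-<k\le k_+}\bigl(zA_{P[k]}+wA_{P[k-1]}\bigr).
\end{equation}
Compare \cite{GJK} for polymatroids.

In a polymatroid, Lemma \ref{lem:local} shows that activity for the sign $-1$, resp.\ $+1$, is the internal, resp.\ external, activity of \cite{Ka,BKP}. Summing over the signs, we get
$$A_P=(z+w)^n\ \mathcal T_P\Bigl(\frac{x+w}{z+w},\frac{y+z}{z+w}\Bigr),$$
where $\mathcal T_P$ is the polymatroid Tutte polynomial of \cite{BKP}. Up to reversal, $A_P(x,0,1,0)$ and $A_P(0,y,0,1)$ are the interior and exterior polynomials. For a matroid, $A_P/(x+y)$ is the polynomial $t_M(x,y,z,w)$ of \cite{BEST}.

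\head{Delta-matroids.}
The polynomial $U_P(X,Y)$ of a delta-matroid \cite{EFLS} equals $1$ if $E=\emptyset$, and satisfies, for any $e\in E$,
$$U_P=\begin{cases}U_{P[0]}+U_{P[1]}+X\,U_{\pr_eP}&\text{if $a_e$ is not constant on $P$,}\\ (X+Y+1)\,U_{\pr_eP}&\text{otherwise.}\end{cases}$$
The interlace polynomial is $U_P(0,Y)$. By \eqref{eq:rec}, $A_P(x,x,z,z)=(x+z)^n\,U_P\bigl(0,\frac{x-z}{x+z}\bigr)$.

Let $\bar E$ be a copy of $E$, with $t_{\bar e}=-t_e$ and $\one_{\bar e}=-\one_e$. A \emph{signed set} is a subset $S$ of $E\cup\bar E$ containing no pair $\{e,\bar e\}$. We identify it with the vector $\sum_{j\in S}\one_j$. A \emph{local matroid} is a function $\rho$ on signed sets that is a matroid rank function on the subsets of each maximal signed set. Its contraction $\rho/S$ is the local matroid $T\mapsto\rho(S\cup T)-\rho(S)$, defined on the elements of $E$ not involved in $S$.

The \emph{rank function} of a delta-matroid is $\rho(S)=h_P(S)+|S\cap\bar E|$. This is the largest number of elements of $S$ that agree with one basis $a$, where $e$ agrees if $a_e=1$ and $\bar e$ agrees if $a_e=0$. It is a local matroid, since $h_P$ is convex and PL. For $S$ not involving $e$, it satisfies
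\begin{equation}\label{eq:two}
\max\bigl(\rho(S+e),\rho(S+\bar e)\bigr)=\rho(S)+1.
\end{equation}
Its restriction to $E-e$ is the rank function of $\pr_eP$. The contractions $\rho/e$ and $\rho/\bar e$ are the rank functions of $P[1]$ and $P[0]$, or of $\pr_eP$ when $a_e$ is constant.

\section{Filtrations, and the activity polynomial in terms of beta invariants of minors}

We first define filtrations and state the formula. Its proof comes at the end of Section \ref{sec:dec}.

\begin{definition}
A \emph{filtration} of the ordered set $E$ is a map $f:E\to\Z$ with the following properties, where $E_j=\{e:|f(e)|=j\}$.
\begin{itemize}
\item The nonzero values of $|f|$ are $1,\dots,k$, for some $k\ge0$.
\item The elements $m_j=\min E_j$ satisfy $m_1<\dots<m_k$.
\end{itemize}
The part $E_0$ may be empty. We let $\iota(f)$, resp.\ $\varepsilon(f)$, count the $m_j$ with $f(m_j)<0$, resp.\ $f(m_j)>0$. The \emph{minors induced by $f$} are the projections $P^f_j$ of the face $P^f$ on the parts $E_j$.
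\end{definition}

\begin{lemma}\label{lem:prod}
We have $P^f=P_0^f\times\dots\times P_k^f$. For $j\ge1$, the element $m_j$ is active in every signed basis of $P^f_j$.
\end{lemma}

\begin{proof}
An edge of $P^f$ is parallel to a root orthogonal to $f$, and such a root is supported in a single part. So $h_{P^f}$ is linear on each product of chambers of the parts, and $h_{P^f}(t)=\sum_jh_{P^f}(t|_{E_j})$. This is the product decomposition. For $j\ge1$, the sum $\sum_{e\in E_j}f(e)a_e$ is constant on $P^f_j$, so $a_{m_j}$ is determined by the other coordinates.
\end{proof}

We define two \emph{beta invariants}, both polynomials in $z$ and $w$:
$$\beta_0(P)=A_P(0,0,z,w),\qquad \beta(P)=\text{the coefficient of $x^1y^0$ in }A_P.$$
The first enumerates the inactive signed bases. By Lemma \ref{lem:prod}, for $j\ge1$, $\beta(P^f_j)$ enumerates the uniactive signed bases with either prescribed sign on $m_j$, the weight of $m_j$ being omitted. For a matroid of rank $r$ with $n\ge2$, $\beta(P)$ is Crapo's beta invariant multiplied by $z^{r-1}w^{n-r}+z^rw^{n-r-1}$.

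\begin{thm}\label{thm:formula}
For every $B$-polymatroid $P$ on an ordered set $E$,
$$A_P(x,y,z,w)=\sum_f x^{\iota(f)}y^{\varepsilon(f)}\ \beta_0(P^f_0)\prod_{j\ge1}\beta(P^f_j),$$
where the sum is over all filtrations of $E$. If $P$ has type $A$, then $A_P$ and the beta invariants of the minors do not depend on the ordering. The same holds for every $P$ when $x=y$ and $z=w$.
\end{thm}

For a polymatroid with rank function $\mathrm{rk}$, let $P(G)/F$ denote the polymatroid on $G\setminus F$ with rank function $S\mapsto \mathrm{rk}(S\cup F)-\mathrm{rk}(F)$.

\begin{cor}\label{cor:poly}
For every polymatroid $P$,
$$(z+w)^n\,\mathcal T_P\Bigl(\frac{x+w}{z+w},\frac{y+z}{z+w}\Bigr)=\sum x^\iota y^\varepsilon\prod_{k=1}^{\iota}\beta\bigl(P(F_k)/F_{k-1}\bigr)\prod_{k=1}^{\varepsilon}\beta\bigl(P(F'_{k-1})/F'_k\bigr).$$
The sum is over the chains $\emptyset=F'_\varepsilon\subsetneq\dots\subsetneq F'_0=F_0\subsetneq\dots\subsetneq F_\iota=E$ in which $\min(F_k\setminus F_{k-1})$ and $\min(F'_{k-1}\setminus F'_k)$ both increase with $k$.
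\end{cor}

\begin{proof}
The coordinate sum over each level set of $f$ is constant on $P^f$, so the least element of each level set is always active in $P^f$. Hence $f$ contributes only if $E_0=\emptyset$ and $f$ has constant sign on each part. Listing the parts by decreasing value of $f$ is a bijection from these filtrations to the stated chains, with $F_0=\{f>0\}$. By the greedy algorithm, the factors of $P^f$ are the stated minors.
\end{proof}

\begin{example}
For $P=\{(2,0),(1,1),(0,2)\}$, we have $A_P=(x+y)(x+y+2z+2w)$. The two filtrations $\pm(1,1)$ contribute $(x+y)(2z+2w)$. The four filtrations $(\pm1,\pm2)$ contribute $(x+y)^2$.
\end{example}

\section{Decomposition of signed bases into uniactive bases of minors}\label{sec:dec}

\begin{thm}\label{thm:unique}
Let $(a,\sigma)$ be a signed basis of an ordered $B$-polymatroid $P$. There is a unique filtration $f$ such that:
\begin{itemize}
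\item $a\in P^f$;
\item the restriction of $(a,\sigma)$ to $E_0$ is inactive in $P^f_0$;
\item for $j\ge1$, its restriction to $E_j$ is uniactive in $P^f_j$, and $\sigma_{m_j}$ is the sign of $f(m_j)$.
\end{itemize}
For this \emph{active filtration}, the active elements of $(a,\sigma)$ in $P$ are $m_1,\dots,m_k$.
\end{thm}

\begin{proof}
In a product, activities are computed in the factors. So the conditions say:
\begin{center}
$(*)$\quad $a\in P^f$, the active elements in $P^f$ are the $m_j$, and $\sigma_{m_j}f(m_j)>0$ for all $j$.
\end{center}
We use induction on $n$, the case $n=0$ being trivial. Let $e=\max E$, let $\kappa=a_e$, and denote restriction to $E-e$ by a prime. A map $f$ is a filtration if and only if $f'$ is a filtration, say with $\max|f'|=k'$, and $|f(e)|\le k'+1$. Moreover $e$ is one of the $m_j$ exactly when $|f(e)|=k'+1$.

If $a\in P^f$, the slice of $P^f$ at level $\kappa$ is $P[\kappa]^{f'}$. The elements smaller than $e$ have the same activity in $P^f$ as in this slice. Hence $(*)$ forces $f'$ to be the active filtration of $(a',\sigma')$ in $P[\kappa]$. Given this $f'$, by Lemma \ref{lem:slice}, condition $(*)$ reduces to
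$$d_\kappa(f')\le f(e)\le d_{\kappa+1}(f')$$
together with its requirements on $e$. Each finite bound has absolute value at most $k'$, because the $d_k$ are elementary. Assume $\sigma_e=+1$, the other case being symmetric.

If $\kappa=k_+$, then $e$ is active in $P^f$. So $f(e)=k'+1$ is forced, and this value satisfies the inequalities.

If $\kappa<k_+$, then $f(e)=k'+1$ violates the upper bound, and $f(e)=-k'-1$ has the wrong sign. So $e$ must be passive in $P^f$, which means that $P^f$ meets a level above $\kappa$. By Lemma \ref{lem:slice}, this happens exactly when $f(e)=d_{\kappa+1}(f')$. This value satisfies the inequalities.

In both cases there is exactly one solution, and $e$ is one of the $m_j$ if and only if it is active in $P$. The other elements have the same activity in $P$ as in $P[\kappa]$, which gives the last assertion.
\end{proof}

\begin{prop}[single-pass computation]\label{prop:pass}
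The active filtration is computed, for $e$ in increasing order, by
$$\sigma_ef(e)=\begin{cases}1+\max(\{0\}\cup\{|f(i)|:i<e\})&\text{if $e$ is active,}\\ \min\{-\langle f,r\rangle:\ r\in R_e,\ a+\sigma_e\one_e+r\in P\}&\text{if $e$ is passive.}\end{cases}$$
In particular, it depends only on $\sigma$ and on the bases that differ from $a$ by a root.
\end{prop}

\begin{proof}
The first case follows from Theorem \ref{thm:unique}. In the second case, $a\in P^f$ gives $\sigma_ef(e)\le-\langle f,r\rangle$ for every admissible $r$. Since $e$ is also passive in $P^f$, Lemma \ref{lem:local} applied to $P^f$ gives an $r$ with equality.
\end{proof}

\begin{thm}\label{thm:dec}
For every ordered $B$-polymatroid $P$,
$$\{\text{signed bases of }P\}=\biguplus_{f\text{ filtration}}\mathcal I(P^f_0)\times\mathcal U(P^f_1)\times\dots\times\mathcal U(P^f_k).$$
Here $\mathcal I(P^f_0)$ is the set of inactive signed bases of $P_0^f$, and $\mathcal U(P^f_j)$ is the set of uniactive signed bases of $P_j^f$ in which $m_j$ has the sign of $f(m_j)$.
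\end{thm}

\begin{proof}
By Lemma \ref{lem:prod}, the term indexed by $f$ is the set of signed bases of $P$ that satisfy the conditions of Theorem \ref{thm:unique} with $f$.
\end{proof}

\begin{cor}[\cite{GLV}]\label{cor:GLV}
The bases of an ordered matroid $M$ correspond bijectively to the chains of Corollary \ref{cor:poly} equipped with a basis of activities $(1,0)$ in each $M(F_k)/F_{k-1}$ and a basis of activities $(0,1)$ in each $M(F'_{k-1})/F'_k$. The corresponding basis of $M$ has activities $(\iota,\varepsilon)$.
\end{cor}

\begin{proof}
In Theorem \ref{thm:dec}, keep only the signed bases with $\sigma_e=1-2a_e$ for all $e$. This condition is checked on each part separately. For these signs, the active elements of sign $-1$ and $+1$ are the internally and externally active elements in the sense of Tutte. Filtrations become chains as in Corollary \ref{cor:poly}.
\end{proof}

\begin{example}
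Take the basis $256$ of $K_4$ from \cite{GLV}, whose fundamental circuits are $1256$, $356$ and $246$. With the signs of Corollary \ref{cor:GLV}, Proposition \ref{prop:pass} gives $f=(1,1,2,1,2,2)$, that is, the partition $124+356$ found there. With all signs negative, it gives $f=(-1,-1,-2,-3,-1,-1)$, that is, the partition $1256+3+4$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Theorem \ref{thm:unique}, each element has the same weight in $P$ as in its minor. Summing the weights in Theorem \ref{thm:dec} gives the formula. Independence of the ordering follows from Proposition \ref{prop:deg} below, whose proof uses only Lemma \ref{lem:slice} and \eqref{eq:rec} for this purpose.
\end{proof}

\section{Log-concavity of the activity polynomial}

A homogeneous polynomial $F=\sum F_\mu\zeta^\mu$ is \emph{denormalized Lorentzian} if $\sum F_\mu\zeta^\mu/\mu!$ is Lorentzian \cite{BH}. We write $\mu+\zeta$ for the exponent of $\zeta^\mu$ multiplied by the variable $\zeta$. We need three facts from \cite[Section 2]{BH}. The property is preserved by limits and by setting a variable to zero. In two variables, it means that the coefficients are nonnegative and log-concave with no internal zeros. If all coefficients are positive, it means that each matrix $(F_{\mu+\zeta+\zeta'})_{\zeta,\zeta'}$, with $|\mu|=\deg F-2$, has at most one positive eigenvalue.

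\begin{thm}\label{thm:lc}
The following polynomials are denormalized Lorentzian:
\begin{enumerate}
\item[(a)] $A_P(x,y,z,w)$, for every $P$ of type $A$;
\item[(b)] $A_P(x,x,z,z)$, for every $B$-polymatroid $P$;
\item[(c)] for every delta-matroid $P$,
$$(x+z)^n\,U_P\Bigl(\frac{u}{x+z},\frac{x-z}{x+z}\Bigr)\qquad\text{and}\qquad(x+z)^n\,U_P\Bigl(\frac{2w+u}{x+z},\frac{x-w}{x+z}\Bigr).$$
\end{enumerate}
\end{thm}

Up to the names of the variables, (c) is \cite[Conjecture 1.5]{EFLS}.

\begin{cor}
The interior and exterior polynomials of every polymatroid are log-concave with no internal zeros. So is the $h^*$-polynomial of the root polytope of every connected bipartite graph.
\end{cor}

\begin{proof}
Set $y=w=0$, or $x=z=0$, in (a). By \cite{KP}, the $h^*$-polynomial is the interior polynomial of a polymatroid.
\end{proof}

The rest of the section proves Theorem \ref{thm:lc}.

\head{Degrees of piecewise polynomials.}
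The rays of the chambers are the nonempty signed sets $S$. Let $\chi_S$ be the PL function equal to $1$ at $S$ and to $0$ at the other rays. The rays of a chamber $C$ form a basis of $\Z^E$. Let $\delta_C$ be the product of the dual linear forms. For instance, $\delta_C=(t_1-t_2)\cdots(t_{n-1}-t_n)t_n$ on $t_1\ge\dots\ge t_n\ge0$.

Let $g$ be continuous and equal to a polynomial $g_C$ on each chamber. Then $\sum_Cg_C/\delta_C$ is a polynomial, and the analogous sum over a unimodular fan is unchanged by unimodular refinement \cite{Br}. We denote its constant term by $\int g$. Thus $\int t_ig=0$, and $\int g=0$ if $g$ is homogeneous of degree other than $n$. For convex PL functions, $\int\ell_1\cdots\ell_n$ is $n!$ times the mixed volume of the corresponding polytopes \cite{Br}. We use two rules.

\emph{Restriction.} The \emph{germ} of $g$ at a ray $S$ is the function equal to $g_C$ on $C+\R S$, for each chamber $C$ containing $S$. Choose $i\in E$ involved in $S$, and let $\res_Sg$ be the restriction of the germ to $t_i=0$. It is polynomial on each chamber of $\R^{E-i}$. Cancelling $\chi_S$ against one factor of $\delta_C$, and refining, gives
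\begin{equation}\label{eq:res}
\int\chi_S\,g=\int\res_Sg.
\end{equation}
The map $\res_S$ is a ring homomorphism and preserves convex PL functions. For $T\ne S$, we have $\res_S\chi_T\ge0$.

\emph{Elimination of $\tau=t_e$.} Above a chamber $C'$ of $\R^{E-e}$, let $g$ be given by polynomials $g_0,\dots,g_m$ on the intervals cut out of the $\tau$-line by $b_1\le\dots\le b_m$, where each $b_j$ is $0$ or some $\pm t_i$. Intervals of length zero are allowed, provided that $\tau-b_j$ divides $g_j-g_{j-1}$. Then
\begin{equation}\label{eq:push}
\int g=\int\pi g,\qquad\text{where}\quad\pi g=\sum_j\frac{g_j-g_{j-1}}{\tau-b_j}\bigg|_{\tau=0}.
\end{equation}
Indeed, the chamber $b\le\tau\le b'$ above $C'$ has $\delta_C^{-1}=\delta_{C'}^{-1}\bigl(\frac1{\tau-b}+\frac1{b'-\tau}\bigr)$, where the term of an infinite endpoint is omitted. By \eqref{eq:push}, $\int$ is multiplicative on functions of disjoint sets of coordinates. One may also evaluate at $\tau=t_i$ instead of $\tau=0$. This gives
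\begin{equation}\label{eq:diag}
\int(\tau-b)^+g=\int g|_{\tau=b}\qquad\text{for }b=0\text{ or }b=t_i.
\end{equation}

A \emph{class} on $\R^E$ is a power series $g=\sum_\mu g_\mu\zeta^\mu$ in a finite set $\cZ$ of variables, where $g_0=1$ and each $g_\mu$ is a continuous piecewise polynomial, homogeneous of degree $|\mu|$. We apply $\int$, $\res_S$ and $\pi$ coefficientwise, and inequalities between series are coefficientwise. We write $g\equiv\tilde g$ if $g/\tilde g$ is the same series on all chambers. Equivalent classes have the same degrees, even after restrictions and multiplications. A \emph{convex factor} is a finite product of series $1/(1-\zeta\ell)$, with $\zeta$ any variable and $\ell$ convex PL.

Recursively, a series $g$ is \emph{positive} if $\int g\ge0$ and all its restrictions $\res_Sg$ are positive.

\begin{lemma}\label{lem:pos}
If all restrictions of $g$ are positive, then $\int Dg\ge0$ for every PL function $D$ bounded below by a linear function, and $\int\chi_S\chi_Tg\ge0$ for $S\ne T$. If $g$ is positive, so is its product with a convex PL function or with a convex factor.
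\end{lemma}

\begin{proof}
Up to a linear function, $D$ is a nonnegative combination of the $\chi_S$, so \eqref{eq:res} gives the first inequality. The second is the first applied to $\res_Sg$ and $\res_S\chi_T$. The last assertion follows by induction on $n$, since a convex PL function is bounded below by a linear one.
\end{proof}

\head{Classes of $B$-polymatroids and of local matroids.}
Let $z$ and $w$ be variables, possibly equal, or let one of them be $0$. Put
\begin{equation}\label{eq:phi}
\varphi(\tau)=\frac{1+z\tau}{1-w\tau},\qquad\text{so that}\qquad\frac{\varphi(\tau)-1}{\tau}=z+w\varphi(\tau).
\end{equation}
If $z=w$, then $\varphi(-\tau)=1/\varphi(\tau)$. When $P$ has type $A$ or $z=w$, define
$$c(P)=\prod_{i\in E}\varphi(t_i)^{a_i},\qquad\text{where $P^t=\{a\}$ for generic $t$.}$$
This is continuous across each wall, so it is a class. By Lemma \ref{lem:slice},
\begin{equation}\label{eq:cslice}
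c(P)=c(P[k])\,\varphi(\tau)^k\ \text{ for }d_k\le\tau\le d_{k+1},\qquad c(P[k-1])=c(P[k])\,\varphi(d_k).
\end{equation}
Using \eqref{eq:phi}, we get
\begin{equation}\label{eq:pic}
\pi c(P)=\sum_{k_-<k\le k_+}\bigl(z\,c(P[k])+w\,c(P[k-1])\bigr).
\end{equation}

For a local matroid $\rho$ and generic $t$, let $B(t)$ be the basis of maximum weight of the matroid on $\{j\in E\cup\bar E:t_j>0\}$. Define the class
$$\psi(\rho)=\prod_{j\in B(t)}\varphi(t_j).$$
Let $\rho'$ be the restriction of $\rho$ to $E-e$, and let $J$ be the set of nonloops among $e$ and $\bar e$. For $j\in J$, let $\theta_j(t')$ be the largest $\theta>0$ such that $j$ is in the closure of $\{i:t'_i\ge\theta\}$, or $0$ if there is none. By the greedy algorithm, $\theta_j$ is the difference of the maximum basis weights of $\rho'$ and $\rho/j$. It is elementary, and
\begin{equation}\label{eq:psi}
\psi(\rho')=\psi(\rho/j)\,\varphi(\theta_j),\qquad\psi(\rho)=\psi(\rho')\prod_{j\in J}\frac{\varphi(\max(\theta_j,t_j))}{\varphi(\theta_j)}.
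\end{equation}
Using \eqref{eq:phi} again,
\begin{equation}\label{eq:pipsi}
\pi\psi(\rho)=\sum_{j\in J}\bigl(z\,\psi(\rho/j)+w\,\psi(\rho')\bigr).
\end{equation}

Put $\alpha_\pm(t)=\max(\{0\}\cup\{\pm t_i:i\in E\})$ and $\alpha=\max(\alpha_+,\alpha_-)$. These functions are convex.

\begin{prop}\label{prop:deg}
The four polynomials of Theorem \ref{thm:lc} are, in order,
$$\int\frac{c(P)}{(1-x\alpha_-)(1-y\alpha_+)},\quad\int\frac{c(P)}{1-x\alpha},\quad\int\frac{c(P)}{(1-x\alpha)\prod_i(1-ut_i^+)},\quad\int\frac{\psi(\rho)}{(1-x\alpha)\prod_i(1-ut_i^+)}.$$
Here $z=w$ in the second and third expressions, and $\rho$ is the rank function of $P$.
\end{prop}

\begin{proof}
Eliminate $e=\max E$. In the first expression, all the $d_k$ lie between $-\alpha_-(t')$ and $\alpha_+(t')$. On this interval the denominator does not depend on $\tau$; call it $\Delta'$. The breakpoints $d_k$ contribute \eqref{eq:pic} divided by $\Delta'$. The two endpoints contribute $x\,c(P[k_-])/\Delta'$ and $y\,c(P[k_+])/\Delta'$. So the integral satisfies \eqref{eq:rec}. The second expression is treated in the same way, with endpoints $\pm\alpha(t')$.

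In the last two expressions, write $1/(1-u\tau^+)=1+u\tau^+/(1-u\tau)$. By \eqref{eq:diag}, the second term contributes $u$ times the integral for $\pr_eP$. The first term is computed as above, from \eqref{eq:pic} or \eqref{eq:pipsi}. Let $I_0,I_1,I'$ be the integrals for $P[0]$, $P[1]$, $\pr_eP$. The results are
$$\begin{array}{l|l|l}
&a_e\text{ not constant}&a_e\text{ constant}\\\hline
c(P)&(x+z)(I_0+I_1)+uI'&(2x+u)I'\\
\psi(\rho)&(x+z)(I_0+I_1)+(2w+u)I'&(2x+z+w+u)I'
\end{array}$$
These are the recursions of the two polynomials in (c).
\end{proof}

In particular $\int c(P)=\beta_0(P)$. So the degrees of $c(P)$ and of its iterated restrictions are beta invariants of projections of faces of $P$.

\head{Two families of classes.}
Call two delta-matroids $(P,Q)$ on $E$ \emph{adjacent} if $d=h_P-h_Q$ is elementary. Unless $z=w$, we also require that both have type $A$ and that $d$ be $0$ or some $t_i$ on each chamber. Then $c(P)=c(Q)\varphi(d)$, and we put
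$$N(P,Q)=c(Q)(1+zd)=c(P)(1-wd).$$
Note that $N(P,P)=c(P)$.

Let $\cN$ be the family of classes obtained as follows. Partition $E$ into blocks. On each block take a class $N(P,Q)$ or $\psi(\rho)$, with its own choice of $z$ and $w$, and possibly change the signs of some coordinates. Then take the product. Let $\cK\subseteq\cN$ consist of the products in which each factor is of one of three kinds:
\begin{enumerate}
\item[(K1)] $c(P)$, with $P$ a delta-matroid;
\item[(K2)] $\psi(\rho)$, with $w=0$;
\item[(K3)] $\psi(\rho)$, with $z=0$ and $\rho$ the rank function of a delta-matroid.
\end{enumerate}

\begin{lemma}\label{lem:family}
Both families are closed under restriction, and every class in $\cN$ is positive.
\end{lemma}

\begin{proof}
Germs are taken block by block. The germ of $c(P)$ or $N(P,Q)$ is the class of the corresponding faces, and setting a coordinate to zero gives the class of their projections. By the greedy algorithm, the germ of $\psi(\rho)$ at $S$ is $c(M)\psi(\rho/S)$, where $M$ is the matroid of $\rho$ on $S$, in the coordinates $t_j$ for $j\in S$. The coordinate set to zero is involved in $S$. This proves closure.

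We prove positivity by induction on $n$. By closure and multiplicativity, it suffices to show $\int g\ge0$ for a single factor $g$. For $\psi(\rho)$, this follows from \eqref{eq:pipsi}. Let $g=N(P,Q)$ and fix $e$.

Suppose first that $a_e$ has a constant value $\kappa$ on $Q$, so that $\int c(Q)=0$. If $a_e=\kappa$ on $P$ too, then $\int g=0$. Otherwise $P$ has a slice at level $\kappa\pm1$. For $\pm\tau$ large, $d=h_{P[\kappa\pm1]}-h_{Q[\kappa]}\pm\tau$. As $d$ is elementary, these two support functions are equal. Hence $d\ge\pm\tau$ everywhere, and $\int g=z\int d\,c(Q)\ge0$ by Lemma \ref{lem:pos}. The case where $a_e$ is constant on $P$ is symmetric.

Otherwise, put $b=h_{P[0]}-h_{P[1]}$ and $b'=h_{Q[0]}-h_{Q[1]}$. Taking $|\tau|$ large shows that the pairs $(P[i],Q[i])$ are adjacent. Let $N_0$ and $N_1$ be their classes. We claim that
\begin{equation}\label{eq:piN}
\pi g=wN_0+zN_1+zw\,(b'-b)^+c(P[1])+zw\,(b-b')^+c(Q[1]).
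\end{equation}
We check this on a chamber of $\R^{E-e}$.

If $b=b'$, then $d$ does not depend on $\tau$, and \eqref{eq:piN} follows from \eqref{eq:pic}.

If $b<b'$, then $d=h_{P[1]}+\tau-h_{Q[0]}$ for $b\le\tau\le b'$. So $d=\tau$ there, and $c(P[1])=c(Q[0])=:\gamma$ on this chamber. On the three intervals, $g$ equals
$$\gamma(1+zb),\qquad\gamma(1+z\tau),\qquad\gamma\varphi(\tau)(1-wb').$$
Therefore $\pi g=(z+w)\gamma$, while $N_0=\gamma(1+zb)$ and $N_1=\gamma(1-wb')$. This gives \eqref{eq:piN}.

If $b>b'$, then $d=-\tau$ between them. So $z=w$, and we exchange $P$ and $Q$.

By induction and Lemma \ref{lem:pos}, each term of \eqref{eq:piN} has nonnegative degree.
\end{proof}

The next lemma builds each member of $\cK$ from a member with one element fewer.

\begin{lemma}\label{lem:build}
Let $g\in\cK$ and $e\in E$. Up to a change of sign of $\tau$, there are $g'\in\cK$ on $\R^{E-e}$ and $H\in\cN$ on $\R^E$ with the following properties.
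\begin{enumerate}
\item[(i)] Either $H\equiv g'$, or $H\equiv g'\,(1+\zeta\max(d,\tau))$ with $\zeta$ a variable, $d$ elementary and $g'(1+\zeta d)\in\cN$.
\item[(ii)] The class $g$ is obtained from $H$ by at most two divisions by series $1-\zeta D$, with $D$ a PL function bounded below by a linear function. The result of each division is equivalent to a member of $\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the factor containing $e$ is concerned. A step whose variable is $0$ is omitted.

(K1) If $a_e$ is constant, take $H=g$. Otherwise put $d=h_{P[0]}-h_{P[1]}$ and $D=\max(d,\tau)\ge\tau$. By \eqref{eq:cslice}, $c(P)=c(P[1])\varphi(D)$. Take $g'=c(P[1])$. Then
$$g'(1+zd)=N(P[0],P[1]),\qquad H=g'(1+zD)=N(P,\,P[1]\times\{0\}),\qquad g=H/(1-wD).$$

(K2) Take $H=g'=\psi(\rho')$. This is the class of $\rho$ with $e$ and $\bar e$ turned into loops. The factor indexed by $j$ in \eqref{eq:psi} is
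$$\frac{1+zt_j}{1+z\min(\theta_j,t_j)}\equiv\frac1{1-zD},\qquad D=\max(-\theta_j,-t_j)\ge-t_j.$$
If there are two such factors, the intermediate class is that of $\rho$ with one of $e,\bar e$ turned into a loop.

(K3) We may assume that $\bar e$ is not a loop. Write $\theta=\theta_{\bar e}$. Its factor in \eqref{eq:psi} is
$$\frac{1-w\theta}{1-w\max(\theta,-\tau)}=\frac{1+w\max(-\theta,\tau)}{1+w\tau}\equiv1+w\max(-\theta,\tau).$$
If $e$ is a loop, take $H=g$, $g'=\psi(\rho')$ and $d=-\theta$. Then $g'(1+wd)=\psi(\rho/\bar e)$.

Otherwise take $g'=\psi(\rho/e)$ and $d=-\theta$. By \eqref{eq:psi},
$$g\equiv\frac{g'\,(1+w\max(d,\tau))}{1-w\max(\theta_e,\tau)}.$$
It remains to place the numerator and $g'(1+wd)$ in $\cN$. For signed sets $S$ not involving $e$, define
$$\rho^\sharp(S)=\rho^\sharp(S+e)=\rho(S+e)-1,\qquad\rho^\sharp(S+\bar e)=\rho(S+e)+\rho(S+\bar e)-\rho(S)-1.$$
We check that $\rho^\sharp$ is a local matroid. The increment due to $\bar e$ is $\rho(S+\bar e)-\rho(S)$, which is $0$ or $1$ and nonincreasing in $S$. By \eqref{eq:two}, $\rho^\sharp(S+\bar e)=\min(\rho(S+e),\rho(S+\bar e))$, so the other increments are also $0$ or $1$.

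It remains to check submodularity for two elements $i,k$ in the presence of $\bar e$. Put $\Delta(S)=\rho(S+i)+\rho(S+k)-\rho(S)-\rho(S+i+k)$, which is $0$ or $1$. We need $\Delta(S+e)+\Delta(S+\bar e)\ge\Delta(S)$. If $\Delta(S)=1$, then $i$ and $k$ are parallel nonloops of $\rho/S$. By \eqref{eq:two}, some $j\in\{e,\bar e\}$ is outside the closure of $S+i$. Then $i$ and $k$ remain parallel nonloops of $\rho/(S+j)$, so $\Delta(S+j)=1$.

In $\rho^\sharp$, the element $e$ is a loop, the restriction to $E-e$ is $\rho/e$, and $\bar e$ has the same threshold $\theta$ as in $\rho$. By \eqref{eq:psi}, the numerator is equivalent to $H=\psi(\rho^\sharp)$, and $g'(1+wd)=\psi(\rho^\sharp/\bar e)$.
\end{proof}

\head{Hyperbolic classes.}
Let $V$ be the real vector space of the expressions $v=L+\sum_{\zeta\in\cZ}\lambda_\zeta\zeta^{-1}$, with $L$ a PL function on $\R^E$. For a class $g$ and $\mu\in\Z^{\cZ}$ with $|\mu|=n-2$, define a quadratic form on $V$ by
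$$\Phi^g_\mu(v)=\text{the coefficient of $\zeta^\mu$ in}\int g\,v^2.$$
We call $g$ \emph{hyperbolic} if each of these forms has at most one positive eigenvalue. The condition is automatic when some entry $\mu_\zeta$ is negative, since the form then vanishes on the hyperplane $\lambda_\zeta=0$. In particular, every class is hyperbolic if $n\le1$. Hyperbolicity is preserved by limits, and is not affected by adding unused variables.

We now show that the two steps of Lemma \ref{lem:build} preserve hyperbolicity.

\begin{lemma}\label{lem:mod}
Let $g$ be a positive hyperbolic class on $\R^{E-e}$. Let $d$ be elementary and $z$ a variable, with $g(1+zd)$ positive. Then $H=g\,(1+z\max(d,\tau))$ is hyperbolic on $\R^E$. So is $g$ itself, viewed as a class on $\R^E$.
\end{lemma}

\begin{proof}
For $v\in V$, let $s_\pm$ be its slopes in $\tau$ near $\pm\infty$. They do not depend on $t'$. Put $v_0(t')=v(t',d(t'))$, and write
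$$v=\bar v+r_++r_-,\qquad\bar v=v_0+s_+(\tau-d)^+-s_-(d-\tau)^+,$$
where $r_+$ vanishes for $\tau\le d$ and $r_-$ vanishes for $\tau\ge d$. The functions $r_\pm$ are PL, and have slope zero for $|\tau|$ large.

On $\tau\ge d$, the product $H\bar v$ has no breakpoint in $\tau$, and the changes of slope of $r_+$ sum to zero. Hence $\pi(H\bar vr_+)=0$. Likewise $\pi(H\bar vr_-)=0$.

Let $r$ be one of $r_\pm$, with slope $s_j$ between the breakpoints $b_j$ and $b_{j+1}$. The extreme slopes vanish, so summation by parts gives
$$\pi(r^2)=\sum_j\bigl(2(s_j-s_{j-1})\,r(t',b_j)-(s_j^2-s_{j-1}^2)\,b_j\bigr)=-\sum_js_j^2\,(b_{j+1}-b_j).$$
Thus $\pi(r_\pm^2)=-W_\pm$, where $W_\pm$ is a nonnegative PL function of $t'$.

Finally, put $s=s_+-s_-$, $v_1=v_0-s_-d$ and $\tilde v=v_1+sz^{-1}$. The only breakpoint of $H\bar v^2$ is $\tau=d$, and it gives
$$\pi(H\bar v^2)=g\,(zv_1^2+2sv_1-s^2d)=g\,\bigl(z\tilde v^2-s^2z^{-1}(1+zd)\bigr).$$
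Altogether,
$$\int Hv^2=z\int g\tilde v^2-s^2z^{-1}\int g(1+zd)-\int gW_+-\int g(1+zd)W_-.$$
By Lemma \ref{lem:pos}, $\Phi^H_\mu(v)\le\Phi^g_{\mu-z}(\tilde v)$. Since $\tilde v$ is linear in $v$, the form $\Phi^H_\mu$ cannot be positive definite on a plane.

For the last assertion, take $d=0$ and a new variable $z$, then set $\mu_z=0$ and $\lambda_z=0$.
\end{proof}

Let $\ell$ and $\ell'$ be the support functions of the signed permutohedra in $\R^E$ and $\R^{E-e}$. Their normal fans are the fans of chambers, and $\ell(S)>0$ for every ray $S$. For $\eta>0$, consider the convex factor
$$G=\prod_{\zeta\in\cZ}\frac1{1-\eta\,\zeta\,\ell'}.$$
It does not involve $\tau$. Its role is to make certain inequalities strict.

\begin{lemma}\label{lem:div}
Let $n\ge2$ and $w\in\cZ$. Let $D$ be a PL function bounded below by a linear function $L$. Let $H^\circ$ and $g^\circ\equiv H^\circ/(1-wD)$ be positive classes, and put $H=H^\circ G$ and $g=g^\circ G$. If $H$ and all the restrictions of $g$ are hyperbolic, then $g$ is hyperbolic.
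\end{lemma}

\begin{proof}
Let $\mu\ge0$ with $|\mu|=n-2$. For all rays $S$ and variables $\zeta$, we have
\begin{equation}\label{eq:strict}
\int\chi_S\,\ell\,g_\mu>0\qquad\text{and}\qquad\int\ell\,g_{\mu+\zeta}>0,
\end{equation}
and the same holds for $H$. Indeed, expand $g=g^\circ G$. All terms contribute nonnegatively, by Lemma \ref{lem:pos}. The constant term of $g^\circ$ contributes positive multiples of $\int\res_S\ell\,(\res_S\ell')^{n-2}$ and $\int\ell\,\ell'^{\,n-1}$. These mixed volumes are positive. In the first, the polytopes have dimensions $n-1$ and at least $n-2$. In the second, they have dimensions $n$ and $n-1$.

We treat $\Phi^g_\mu$ by induction on $\mu_w$, the case $\mu_w=-1$ being automatic. Let $T(v_1,v_2,v_3)$ be the coefficient of $\zeta^{\mu-w}$ in $\int gv_1v_2v_3$. Consider the basis of $V$ formed by
$$b_0=w^{-1}-(D-L),\qquad\text{the }\chi_S,\qquad\text{the }\zeta^{-1}\text{ for }\zeta\ne w.$$
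We have
$$T(b_0,v,v)=\Phi^H_\mu(v),\qquad T(\chi_S,v,v)=\Phi^{\res_Sg}_{\mu-w}(\res_Sv),\qquad T(\zeta^{-1},v,v)=\Phi^g_{\mu-w+\zeta}(v).$$
So $T(b,\cdot,\cdot)$ has at most one positive eigenvalue for every basis vector $b$.

For $\xi>0$, put $\omega=w^{-1}+\xi\bigl(\ell+\sum_{\zeta\ne w}\zeta^{-1}\bigr)$ and $\Phi=T(\omega,\cdot,\cdot)$. All coordinates $\omega_b$ of $\omega$ in the basis are positive. Expand $\omega$ and apply Lemma \ref{lem:pos} to $g$, or to $H$ when $b_0$ is an argument. This gives $\Phi(b,b')\ge0$ for $b\ne b'$. With \eqref{eq:strict}, it also gives $\Phi(b_0,b)>0$ for $b\ne b_0$, and $\Phi(b,\omega)>0$ for all $b$.

We conclude as in \cite{SvH}. Define an operator $\mathsf M$ and an inner product on $V$ by
$$(\mathsf Mv)_b=\omega_b\,\frac{\Phi(b,v)}{\Phi(b,\omega)},\qquad(v\mid v')=\sum_bv_bv'_b\,\frac{\Phi(b,\omega)}{\omega_b}.$$
Then $\Phi(v,v')=(v\mid\mathsf Mv')$, so $\mathsf M$ is self-adjoint. Its matrix is irreducible with nonnegative off-diagonal entries, and $\mathsf M\omega=\omega$. By the Perron--Frobenius theorem, $1$ is its largest eigenvalue and is simple. The reverse Cauchy--Schwarz inequality for each form $T(b,\cdot,\cdot)$ gives
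$$(v\mid\mathsf Mv)=\sum_b\omega_b\,T(b,v,v)\le\sum_b\omega_b\,\frac{\Phi(b,v)^2}{\Phi(b,\omega)}=(\mathsf Mv\mid\mathsf Mv).$$
So every eigenvalue $\lambda$ satisfies $\lambda\le\lambda^2$, and $1$ is the only positive one. Thus $\Phi$ has exactly one positive eigenvalue. As $\xi\to0$, $\Phi$ tends to $\Phi^g_\mu$.
\end{proof}

\begin{prop}\label{prop:hyp}
For every $g\in\cK$ and every convex factor $\Gamma$, the class $g\Gamma$ is hyperbolic.
\end{prop}

\begin{proof}
We use induction on $n$, and may assume $n\ge2$. Choose $e$, and take $g'$ and $H$ from Lemma \ref{lem:build}. Let $\cZ$ contain all the variables involved. By Lemmas \ref{lem:pos} and \ref{lem:family}, the product of a member of $\cN$ with a convex factor is positive.

By induction, $g'G$ is hyperbolic. By Lemma \ref{lem:mod}, so is $HG$. Now perform the divisions of Lemma \ref{lem:build}(ii), followed by one division for each factor of $\Gamma$. After each division, the class is equivalent to a member of $\cK$ times a convex factor. So are its restrictions, which are therefore hyperbolic by induction. Hence Lemma \ref{lem:div} applies at every step, and $g\Gamma G$ is hyperbolic. Let $\eta\to0$.
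\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
Call a class $g$ \emph{good} if, for every convex factor $\Gamma$, the class $g\Gamma$ is hyperbolic and $\int g\Gamma\ge0$. The members of $\cK$ are good.

First, the restriction of a good class to a diagonal $t_i=t_j$ is good. To see this, view $\Gamma$ and $v$ as independent of $t_j$, and multiply by $1/(1-\zeta_0(t_j-t_i)^+)$ for a new variable $\zeta_0$. By \eqref{eq:diag}, the degree and the quadratic forms on the diagonal are obtained by taking the coefficient of $\zeta_0^1$.

Second, $\psi(\rho)$ is good for arbitrary $z$ and $w$ when $\rho$ is the rank function of a delta-matroid. Indeed, it is obtained by identifying two copies of $E$ in the product of a class (K2) and a class (K3).

Third, $c(P)$ is good for every $B$-polymatroid for which it is defined. Translating $P$ replaces $c(P)$ with an equivalent class, so we may assume that each coordinate has minimum $0$. If $a_e$ has maximum $m\ge2$, use the usual splitting of $e$ into $m$ elements:
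$$\tilde P=\bigl\{(a',b):\ b\in\{0,1\}^m,\ (a',b_1+\dots+b_m)\in P\bigr\}.$$
Let $\tau_{(1)}\ge\dots\ge\tau_{(m)}$ be the new coordinates in decreasing order. By Lemma \ref{lem:slice},
$$h_{\tilde P}=h_{P[0]}+\sum_{k=1}^m\bigl(\tau_{(k)}-d_k\bigr)^+.$$
So $\tilde P$ is a $B$-polymatroid, of type $A$ if $P$ is. The restriction of $c(\tilde P)$ to the diagonal of the new coordinates is $c(P)$. Splitting all the elements leads to a delta-matroid, whose class is in $\cK$.

By Proposition \ref{prop:deg}, each polynomial of the theorem has the form $F=\int g\Gamma$, with $g$ good and $\Gamma$ a convex factor. Multiply $\Gamma$ by $\prod_{\zeta}1/(1-\eta\zeta\ell)$, over the variables of $F$, and call the resulting polynomial $F^\eta$. Each of its coefficients is a sum of nonnegative terms, as one sees by using new variables in the added factors. One of these terms is $\eta^n\int\ell^n>0$. So all coefficients of $F^\eta$ are positive. The matrix $(F^\eta_{\mu+\zeta+\zeta'})$ is that of the form $\Phi_\mu$ on the span of the $\zeta^{-1}$, so it has at most one positive eigenvalue. Thus $F^\eta$ is denormalized Lorentzian, and so is its limit $F$ as $\eta\to0$.
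\end{proof}

\end{document}
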